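\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\renewcommand{\theenumi}{\roman{enumi}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notations}[theorem]{Notations and Remarks}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\gst}{g_{\mathrm{st}}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\dvol}{dvol}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\title[Isospectral weighted projective spaces]{A short construction of isospectral metrics on weighted projective spaces}
\author{Claude}
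\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Weilandt's theorem that certain weighted projective spaces carry continuous families of isospectral, pairwise nonisometric metrics. Our metrics are isospectral because the unitary group is transitive on spheres. They are nonisometric because the integral of the squared scalar curvature equals $a+c\sin^2 2t$, where $t$ is the parameter of the family and $c>0$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Riemannian orbifold looks locally like the quotient of a Riemannian manifold by a finite group of isometries. If it is compact, its Laplacian has a discrete spectrum, and one may ask how much of the geometry this spectrum records. An orbifold is called good if it is globally the quotient of a manifold by a properly discontinuous group action, and bad otherwise. Constructions of isospectral orbifolds which rely on a covering manifold produce only good ones.

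The first nontrivial isospectral families of bad orbifolds are due to Weilandt \cite{We}. They live on the weighted projective spaces
\[
\O(p,q)=S^{2n+1}/S^1,\qquad \sigma(u,v)=(\sigma^pu,\sigma^qv),\quad (u,v)\in\C^{n-1}\times\C^2 .
\]
The purpose of this note is a short proof of his main result \cite[Theorem 4.15]{We}, which is Theorem \ref{thm:main} below.

\begin{theorem*}
Let $n\ge4$ and let $p,q$ be coprime positive integers. Then the $2n$-dimensional orbifold $\O(p,q)$ carries a continuous family of isospectral, pairwise nonisometric Riemannian metrics. Unless $p=q=1$, this orbifold is bad.
\end{theorem*}

The case $\O(1,1)=\CP^n$ goes back to R\"uckriemen \cite{Ru}. Both authors use the torus method of Gordon \cite{Go1,Go2} in the version of Schueth \cite{Sch3}, together with Schueth's isospectral families of linear maps $\R^2\to\mathfrak{su}(n-1)$. The construction was later adapted to other quotients \cite{En}, to Alexandrov spaces \cite{EW} and to the Steklov problem \cite{ADGHRS}. Most of the work in \cite{We} goes into nonisometry. There one proves that the acting torus is maximal in the isometry group, restricts the automorphisms of the torus which an isometry can induce, and recovers the linear maps from the curvature of a connection.

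We avoid all three steps by choosing different metrics. The families of linear maps are replaced by the functions
\[
h_t(z)=z_1\cos t+\bar z_2\sin t
\]
on a sphere, and the background metric is a product wherever the deformation takes place. The scalar curvature can then be written down in one line, and it distinguishes the metrics for all $t\in[0,\pi/4]$. We make no claim about the particular metrics of \cite{We}, and we use no result of that paper.

Several ideas are borrowed. The way in which a $1$-form deforms the metric, and the mechanism behind Proposition \ref{prop:isospectral}, are those of \cite[1.5 and 1.6]{Sch3}; we include a direct proof. Compactly supported deformations occur in \cite[Section 5]{Sch3}. Scalar curvature was used to tell isospectral metrics apart in \cite{GGSWW}, and the integral of its square in \cite{Sch1}. The functions $h_t$ were suggested by the explicit family in \cite[Proposition 3.2.6(ii)]{Sch3}. Its matrices interchange a fixed line in $\C^3$ with the orthogonal complement, so that family amounts to a curve of real $2$-planes in $\C^2$. Our contribution is to use such planes directly, over a Berger sphere.

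Section \ref{sec:prelim} states the standard facts we need. Section \ref{sec:torus} constructs the metrics on any orbifold containing a suitable open set, and proves isospectrality and nonisometry. In Section \ref{sec:examples} we find such a set in $\O(p,q)$, which proves the theorem. We also show there that, as in \cite{We}, the metrics can be taken to have positive curvature.

\section{Orbifold preliminaries}\label{sec:prelim}

\subsection{Basics}\label{sub:basics}
All orbifolds are effective, compact, connected and without boundary; see \cite{ALR,MM} for the definitions. The regular points of an orbifold $\O$ form an open subset $\O^{\mathrm{reg}}$ of full measure, which is a manifold. Isometries preserve the scalar curvature and the Riemannian density. Hence
\[
I(g):=\int_\O\scal_g^2\,\dvol_g
\]
depends only on the isometry class of $(\O,g)$.

If $S^1$ acts effectively, isometrically and with finite stabilizers on a closed connected Riemannian manifold $M$, then $M/S^1$ is an orbifold whose isotropy groups are the stabilizers \cite{MM}. It inherits a submersion metric, and isometries of $M$ which commute with the action descend to isometries of $M/S^1$.

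We need one curvature formula. Let $\Lambda\subset\C$ be a lattice and let $T=\C/\Lambda$, with coordinate $\theta$ and flat metric $|d\theta|^2$.

\begin{lemma}[O'Neill]\label{lem:oneill}
Let $\lambda$ be a $\C$-valued $1$-form on a Riemannian manifold $(N,\gamma)$. Then the metric $\gamma+|d\theta+\lambda|^2$ on $N\times T$ has scalar curvature
\[
\scal_\gamma-\tfrac12|d\lambda|^2,\qquad\text{where }|d\lambda|^2=\sum_{j<l}|d\lambda(e_j,e_l)|^2
\]
for a $\gamma$-orthonormal frame $(e_j)$.
\end{lemma}

\begin{proof}
The projection to $N$ is a Riemannian submersion with flat, totally geodesic fibres \cite[9.59]{Be}. For such a submersion the scalar curvature is $\scal_\gamma-\frac14\sum_{j,l}|[\tilde e_j,\tilde e_l]^v|^2$, where the tilde denotes the horizontal lift and $v$ the vertical part \cite[9.24 and 9.37]{Be}. Here $[\tilde e_j,\tilde e_l]^v=-d\lambda(e_j,e_l)$.
\end{proof}

\subsection{The Laplace spectrum}
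The Laplacian $\Delta_g$ of a Riemannian orbifold $(\O,g)$ is defined chart by chart. We let it act on $C^\infty(\O,\C)$. Its eigenvalues have finite multiplicity and form a sequence tending to infinity \cite{Ch,DGGW}. Two metrics are \emph{isospectral} if they have the same eigenvalues with the same multiplicities. A partition of unity gives Green's formula
\[
\int_\O(\Delta_g\phi)\,\overline{\psi}\,\dvol_g=\int_\O(d\phi,d\psi)_g\,\dvol_g ,
\]
where $(\,,)_g$ is the Hermitian product on complex $1$-forms induced by $g$.

\section{The torus method on a tube}\label{sec:torus}

Let $m\ge2$, let $S\subset\C^m$ be the unit sphere and let $T=\C/\Lambda$ as above. We write $\langle\,,\rangle$ for the standard \emph{real} inner product on $\C^m$ and on $\C$. In this section $\O$ is an orbifold with a smooth action of $G=U(m)\times T$, and we fix a tube $W\subset\O$ in the following sense.

\begin{definition}
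A \emph{tube} is a $G$-invariant open set $W\subset\O^{\mathrm{reg}}$ together with a diffeomorphism $W\cong S\times D\times T$, where $D\subset\R^k$ is open and nonempty and $k\ge1$, under which the action becomes
\[
(A,\vartheta)(z,y,\theta)=(Az,\,y,\,\theta+\vartheta).
\]
\end{definition}

\subsection{Isospectral metrics}

\begin{notations}\label{not:gt}
Fix a $G$-invariant metric $g$ on $\O$ and a function $f\in C_c^\infty(D,\R)$. Let $K$ be the compact set $S\times\supp f\times T\subset W$.
\begin{enumerate}
\item For $t\in\R$ define a function $h_t\colon S\to\C$ and a $\C$-valued $1$-form $\lambda_t$ on $W$ by
\[
h_t(z)=z_1\cos t+\bar z_2\sin t,\qquad \lambda_t=f(y)\,dh_t .
\]
Since $\lambda_t$ is supported in $K$, it extends by zero to $\O$.
\item For $Z\in\C$ let $Z^*$ be the vector field generating the action of $\R Z$ through $T$. Put
\[
\Phi_tX=X+\lambda_t(X)^*,\qquad g_t(X,Y)=g(\Phi_tX,\Phi_tY).
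\]
\item We have $\lambda_t(Z^*)=0$, so $\Phi_t$ is unipotent with inverse $X\mapsto X-\lambda_t(X)^*$. Therefore $g_t$ is a Riemannian metric with $\dvol_{g_t}=\dvol_g$. It is $T$-invariant, depends smoothly on $t$, and equals $g$ outside $K$.
\end{enumerate}
\end{notations}

\begin{proposition}\label{prop:isospectral}
The metrics $g_t$, $t\in\R$, are isospectral.
\end{proposition}

\begin{proof}
Write $\Delta_t=\Delta_{g_t}$. For $\mu\in\C$ with $\langle\mu,\Lambda\rangle\subset2\pi\Z$ let
\[
C_\mu=\{\phi\in C^\infty(\O,\C);\ \phi(\vartheta x)=e^{i\langle\mu,\vartheta\rangle}\phi(x)\text{ for all }\vartheta\in T,\ x\in\O\}.
\]
The torus acts by isometries of $g_t$. So $\Delta_t$ preserves each $C_\mu$, and each eigenspace, being a finite-dimensional representation of $T$, is the direct sum of its intersections with the $C_\mu$. It thus suffices to fix $\mu$ and show that $\Delta_t$ and $\Delta_0$ are conjugate on $C_\mu$.

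Let $\alpha_t$ be the real $1$-form $\langle\mu,\lambda_t\rangle$. For $\phi\in C_\mu$ we have $d\phi(Z^*)=i\langle\mu,Z\rangle\phi$, hence $d\phi\circ\Phi_t^{-1}=d\phi-i\phi\alpha_t$. As $\Phi_t^{-1}$ takes $g$-orthonormal frames to $g_t$-orthonormal frames, Green's formula reads
\begin{equation}\label{eq:green}
\int_\O(\Delta_t\phi)\,\overline{\psi}\,\dvol_g=\int_\O(d\phi-i\phi\alpha_t,\ d\psi-i\psi\alpha_t)_g\,\dvol_g
\end{equation}
for $\phi,\psi\in C_\mu$. Now
\[
\langle\mu,h_t(z)\rangle=\langle w_t,z\rangle\qquad\text{with}\quad w_t=(\mu\cos t,\ \bar\mu\sin t,\ 0,\dots,0)\in\C^m .
\]
Since $|w_t|=|\mu|=|w_0|$, there is $A\in U(m)$ with $Aw_t=w_0$. From $\alpha_t=f\,d\langle w_t,z\rangle$ we get $A^*\alpha_0=\alpha_t$. Moreover $A$ preserves $g$ and commutes with $T$, so $A^*$ is a bijection of $C_\mu$ preserving the $L^2$-product. By \eqref{eq:green},
\[
(\Delta_tA^*\phi,A^*\psi)_{L^2}=(\Delta_0\phi,\psi)_{L^2}=(A^*\Delta_0\phi,A^*\psi)_{L^2}
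\]
for all $\phi,\psi\in C_\mu$. Thus $\Delta_tA^*\phi-A^*\Delta_0\phi$ lies in $C_\mu$ and is orthogonal to $C_\mu$, so it vanishes.
\end{proof}

\subsection{Nonisometry}\label{sub:nonisometry}
We now choose the background metric. Let $\xi_z=iz$ be the Hopf field on $S$, and let
\[
b(X,Y)=\langle X,Y\rangle-\tfrac12\langle X,\xi\rangle\langle Y,\xi\rangle .
\]
This Berger metric is $U(m)$-invariant, so $\scal_b$ is constant. It agrees with the round metric on $\xi^\perp$, and $\sqrt2\,\xi$ is a $b$-unit vector $b$-orthogonal to $\xi^\perp$. Hence every smooth $h\colon S\to\C$ satisfies
\begin{equation}\label{eq:berger}
|dh|_b^2=|dh|_{\mathrm{round}}^2+|\xi h|^2 .
\end{equation}

Call a $G$-invariant metric on $\O$ \emph{adapted} if it equals
\[
\hat g=b+|dy|^2+|d\theta|^2
\]
on a neighbourhood of $K$. Any $G$-invariant metric $g'$ yields the adapted metric
\begin{equation}\label{eq:adapted}
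g=\chi\hat g+(1-\chi)g',
\end{equation}
where $\chi\in C_c^\infty(D,[0,1])$ equals $1$ near $\supp f$ and is regarded as a function on $\O$ vanishing outside $W$.

\begin{proposition}\label{prop:nonisometric}
If $g$ is adapted and $f\not\equiv0$, then
\[
I(g_t)=I(g_0)+c\sin^2 2t
\]
with a constant $c>0$. In particular, the metrics $g_t$ with $0\le t\le\pi/4$ are pairwise nonisometric.
\end{proposition}

\begin{proof}
The real and imaginary parts of $h_t$ are of the form $\langle w,z\rangle$ with $|w|=1$, and the round gradient of such a function has squared length $1-\langle w,z\rangle^2$. Hence $|dh_t|^2_{\mathrm{round}}=2-|h_t|^2$. Also $\xi h_t=i(z_1\cos t-\bar z_2\sin t)$. So \eqref{eq:berger} gives
\begin{align*}
|dh_t|_b^2&=2-|z_1\cos t+\bar z_2\sin t|^2+|z_1\cos t-\bar z_2\sin t|^2\\
&=2-2\sin(2t)\re(z_1z_2).
\end{align*}
Near $K$ we have $g_t=b+|dy|^2+|d\theta+\lambda_t|^2$. The two factors of $d\lambda_t=df\wedge dh_t$ come from the orthogonal factors $D$ and $S$, so $|d\lambda_t|^2=|df|^2|dh_t|_b^2$. By Lemma \ref{lem:oneill},
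\begin{equation}\label{eq:scal}
\scal_{g_t}=\bigl(\scal_b-|df|^2\bigr)+\sin(2t)\,|df|^2\re(z_1z_2)\qquad\text{on }K.
\end{equation}
Outside $K$ the scalar curvature does not depend on $t$, and $\dvol_{g_t}=\dvol_g$ everywhere. Square \eqref{eq:scal} and integrate over $K$. The mixed term contributes zero, because it changes sign under the $g$-isometry $z_1\mapsto-z_1$. This proves the formula, with
\[
c=\int_K|df|^4\,\bigl(\re(z_1z_2)\bigr)^2\,\dvol_g .
\]
Since $f$ is nonzero and compactly supported, $df\not\equiv0$, and so $c>0$. Finally, $\sin^2 2t$ is strictly increasing on $[0,\pi/4]$.
\end{proof}

\section{Examples of isospectral bad orbifolds}\label{sec:examples}

\subsection{The weighted projective spaces}
Fix $n\ge4$ and coprime positive integers $p,q$, and set $m=n-2\ge2$. Write the points of $S^{2n+1}$ as $(u_0,u',v_1,v_2)\in\C\times\C^m\times\C\times\C$. Then $\O=\O(p,q)$ is the quotient by the action
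\[
\sigma(u_0,u',v_1,v_2)=(\sigma^pu_0,\ \sigma^pu',\ \sigma^qv_1,\ \sigma^qv_2).
\]
With $u=(u_0,u')$, the stabilizer of $(u,v)$ is $\Z_p$ if $v=0$, is $\Z_q$ if $u=0$, and is trivial otherwise. So $\O$ is an orbifold of dimension $2n$. Let $\gst$ be the submersion metric induced by the round metric.

Let $\Lambda\subset\C$ be the lattice generated by $2\pi$, $2\pi i$ and $2\pi q(1+i)/p$. For $A\in U(m)$ and $\vartheta=\vartheta_1+i\vartheta_2\in\C$ put
\[
(A,\vartheta)[u_0,u',v_1,v_2]=[u_0,\ Au',\ e^{i\vartheta_1}v_1,\ e^{i\vartheta_2}v_2].
\]
On the sphere, the first two generators of $\Lambda$ act trivially and the third acts like $\sigma=e^{2\pi i/p}$. We therefore obtain an action of $G=U(m)\times T$ on $\O$, with $T=\C/\Lambda$, and it preserves $\gst$.

\begin{lemma}\label{lem:tube}
The set $W\subset\O$ on which $u_0,u',v_1,v_2$ are all nonzero is a tube.
\end{lemma}

\begin{proof}
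The set $W$ is open, $G$-invariant and contained in $\O^{\mathrm{reg}}$. Let $D=\{y\in(0,1)^3;\ |y|<1\}$ and define a smooth equivariant map $S\times D\times T\to W$ by
\[
(z,y,\theta)\mapsto\bigl[\sqrt{1-|y|^2},\ y_3z,\ y_1e^{i\theta_1},\ y_2e^{i\theta_2}\bigr].
\]
To invert it, take a representative $(u_0,u',v_1,v_2)$ of a point of $W$, choose $\sigma\in S^1$ such that $\sigma^pu_0$ is real and positive, and set
\[
z=\frac{\sigma^pu'}{|u'|},\qquad y=(|v_1|,|v_2|,|u'|),\qquad \theta=\arg(\sigma^qv_1)+i\arg(\sigma^qv_2).
\]
Another choice of $\sigma$ differs by a $p$-th root of unity. This leaves $z$ and $y$ unchanged and changes $\theta$ by an element of $\Lambda$. So $(z,y,\theta)\in S\times D\times T$ depends only on the given point of $W$. It does so smoothly, because $\sigma$ can locally be chosen smoothly.
\end{proof}

\subsection{Isospectral families}
We can now prove the theorem from the introduction.

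\begin{theorem}\label{thm:main}
Let $n\ge4$ and let $p,q$ be coprime positive integers. Then the $2n$-dimensional orbifold $\O(p,q)$ carries a continuous family $g_t$, $0\le t\le\pi/4$, of isospectral, pairwise nonisometric Riemannian metrics. Unless $p=q=1$, this orbifold is bad.
\end{theorem}

\begin{proof}
Take the tube of Lemma \ref{lem:tube}, any nonzero $f\in C_c^\infty(D,\R)$, and the adapted metric $g$ given by \eqref{eq:adapted} with $g'=\gst$. The metrics $g_t$ of \ref{not:gt} are isospectral by Proposition \ref{prop:isospectral} and pairwise nonisometric by Proposition \ref{prop:nonisometric}.

Badness follows from a standard argument, also used in \cite{We}. The orbifold fundamental group of $\O(p,q)$ is the fundamental group of the Borel construction $(S^{2n+1}\times ES^1)/S^1$; see \cite[Section 1.4]{ALR}. This space is the base of a circle bundle with simply connected total space, so the group is trivial. On the other hand, if a group $\Gamma$ acts effectively and properly discontinuously on a connected manifold $N$, then the orbifold fundamental group of $N/\Gamma$ surjects onto $\Gamma$. So if $\O(p,q)$ is good, it has no singular points, and then $p=q=1$.
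\end{proof}

\subsection{Positive curvature and finite quotients}
This section is not needed for Theorem \ref{thm:main}. It recovers two further features of the examples in \cite{We}.

\begin{proposition}
Every $C^\infty$-neighbourhood of $\gst$ contains a continuous family of isospectral, pairwise nonisometric metrics on $\O(p,q)$. In particular, there are such families with positive sectional curvature, whose members are therefore not nontrivial Riemannian products.
\end{proposition}

\begin{proof}
Let $f$ and $g$ be as in the proof of Theorem \ref{thm:main}. For $s\in[0,1]$ let $g_{s,t}$ be the family which \ref{not:gt} associates with the metric $(1-s)\gst+sg$ and the function $sf$. For fixed $s$ it is isospectral by Proposition \ref{prop:isospectral}.

All $g_{s,t}$ equal $\gst$ outside one compact subset of $W$, and their coefficients are polynomials in $s$, $\cos t$ and $\sin t$. Hence $J(s,t)=I(g_{s,t})$ is real analytic on $[0,1]\times\R$. By Proposition \ref{prop:nonisometric}, the function $J(s,\pi/4)-J(s,0)$ is nonzero at $s=1$, so it has only finitely many zeros in $[0,1]$. For every other $s$, the function $J(s,\cdot)$ has nonzero derivative somewhere and is thus injective on some interval. On that interval the metrics $g_{s,t}$ are pairwise nonisometric.

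As $s\to0$ we have $g_{s,t}\to\gst$ in $C^\infty$, uniformly in $t$. Since Riemannian submersions do not decrease the curvature of horizontal planes \cite[9.29]{Be}, $\gst$ has sectional curvature at least $1$. So $g_{s,t}$ has positive curvature for small $s$.
\end{proof}

\begin{remark}
Following Sutton \cite{Su}, Weilandt also obtains isospectral metrics on $\O(p,q)/\Gamma$ for finite subgroups $\Gamma\subset T$. The set $W/\Gamma$ is a tube in this orbifold for the group $U(m)\times(T/\Gamma)$. Propositions \ref{prop:isospectral} and \ref{prop:nonisometric} therefore give isospectral families on these quotients too, and show that their members are pairwise nonisometric.
\end{remark}

\end{document}
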